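# A short proof of the rational form of the arithmetic motivic Poincaré series of a toric variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cobo Pablos and González Pérez found an explicit denominator for the arithmetic motivic Poincaré series of an affine toric variety, normal or not. We give a short self-contained proof. We sort jets by their nonzero coordinates, linearize them with the formal logarithm, and recognize the resulting sum as the Hilbert series of a monomial ideal. We also show that the factors of the denominator must be counted with repetition, and that the exponents can be bounded by the dimension.

## 1. Introduction

### The series

Let $k$ be a field of characteristic zero. Let $\Lambda$ be a finitely generated monoid that generates a lattice $M$ of rank $d\ge1$ and whose cone $\sigma^\vee=\mathbb R_{\ge0}\Lambda$ contains no line. Its minimal generators $e_1,\dots,e_n$ embed $Z=\operatorname{Spec}k[\Lambda]$ in $\mathbb A^n$.

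An *arc* over a field $K\supseteq k$ is a monoid homomorphism $h:\Lambda\to(K[[t]],\cdot)$ with all $h(e_i)\in tK[[t]]$. Its *$s$-jet* is $(h(e_i)\bmod t^{s+1})_i\in K^{ns}$. By a jet over $K$ we always mean the jet of an arc over $K$.

The set $X_s$ of $s$-jets is defined by a ring formula, uniformly in $K$. Such definable sets have classes in the Grothendieck ring $K_0(\mathrm{Field}_k)$. These classes are additive, multiplicative, and invariant under definable bijections. Denef and Loeser constructed a ring homomorphism
$$\chi:K_0(\mathrm{Field}_k)\to K_0^{\rm mot}(\mathrm{Var}_k)\otimes\mathbb Q .$$
We need only the following values [DL2, Theorem 6.4.1 and Example 6.4.3]:
$$\chi[\mathbb A^1]=\mathbb L,\qquad \chi\big[\{y^b:y\ne0\}\big]=\frac{\mathbb L-1}{b}\quad\text{if $k$ contains the $b$-th roots of unity.}\tag{1}$$
The *arithmetic motivic Poincaré series* of $(Z,0)$ is
$$P_{\rm ar}=\sum_{s\ge0}\chi[X_s]\,T^s .$$

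### Previous results

Denef and Loeser [DL1] proved that this series is rational for every variety, without giving an explicit denominator. Normal toric surfaces were treated by Lejeune-Jalabert and Reguera [LR] for the geometric series and by Nicaise [N] for the arithmetic series.

The general toric result is due to Cobo Pablos and González Pérez [CG2]. Suppose that $k$ contains the $q_\Lambda$-th roots of unity, for an explicit integer $q_\Lambda$. Then $q_\Lambda P_{\rm ar}$ is an element of $\mathbb Z[\mathbb L,T]$ divided by a product of binomials $1-\mathbb L^aT^b$. The pairs $(a,b)$ lie in an explicit finite set $B_{{\rm ar},\Lambda}$ read off from Newton polyhedra. The full statement is Theorem 2 below.

Their proof is the only one I know. It occupies Sections 5–11 of [CG2] and imports from the companion paper [CG1]:

- the convexity theory of logarithmic Jacobian ideals (§5);
- the analysis of the universal family of arcs and its truncations (§§6–7);
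- the comparison and partition of truncated orbits (§§8–9);
- a theorem on projections of lattice points in cones (§12).

### What is new

The main contribution is the proof. It consists of three short lemmas (Section 3) and uses no result of [CG1] or [CG2].

The logarithm turns each stratum of jets into the image of a homomorphism of tori times the image of a linear map. The exponent of $\mathbb L$ is then a sum of ranks, and the sum over strata is a Hilbert series. Newton polyhedra and fans play no role in this argument. They appear only in Section 4, where we check that our denominators are those of [CG2].

Section 5 adds two facts about multiplicities. The theorem is false if each element of $B_{{\rm ar},\Lambda}$ is used only once, and it is always true if each is used $d$ times.

Several ideas are borrowed. The decomposition by faces, the index $q_I$ and its use through Smith normal form come from [CG1, CG2], and our "types" are a direct description of their cells. Splitting an arc into an order and a unit comes from [LR] and Ishii [I]. Lemma 1(iii) is Nicaise's moving lemma [N], proved here without resolution of singularities. Greedy bases and Hilbert series of cones are classical tools; for the latter see [S, Chapter I].

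## 2. Statement

Put $N=\operatorname{Hom}(M,\mathbb Z)$ and $\nu_i=\nu(e_i)$ for $\nu\in N_{\mathbb R}$. Let $\sigma=\{\nu:\text{all }\nu_i\ge0\}$.

**Faces.** For a face $F$ of $\sigma^\vee$, let $\Lambda_F=\Lambda\cap F$, regarded in the lattice that it generates. Its minimal generators are the $e_i\in F$. We identify its arcs with the arcs of $\Lambda$ that vanish outside $F$. Let $P(\Lambda)$ be the part of $P_{\rm ar}$ counting the jets that come from no $\Lambda_F$ with $F$ a proper face. For the zero monoid, $P(0)=1/(1-T)$.

**Subsets.** For $I\subseteq\{1,\dots,n\}$ put $M_I=\sum_{i\in I}\mathbb Ze_i$ and $e_I=\sum_{i\in I}e_i$. Let $\operatorname{rk}I$ be the rank of $M_I$, and let $q_I$ be the index of $M_I$ in $M\cap\mathbb QM_I$. Let $F(I)$ be the smallest face containing all $e_i$ with $i\in I$. Call $I$ *full* if $F(I)=\sigma^\vee$, that is, if $e_I$ lies in the interior of $\sigma^\vee$.

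**Types.** A *pair* is an element $(\nu,s)\in N\times\mathbb Z$ with $0<\min_i\nu_i\le s$. Its *type* $\tau=(I,\preceq)$ consists of the set $I=\{i:\nu_i\le s\}$ and the preorder on $I$ given by $i\preceq i'\iff\nu_i\le\nu_{i'}$. There are finitely many types. A type is *full* if $I$ is full.

Let $A_\tau$ be the set of pairs of type $\tau$. Let $C_\tau\subset N_{\mathbb R}\times\mathbb R$ be the pointed rational cone defined by
$$0\le\nu_i\le\nu_{i'}\le s\quad(i\preceq i'\text{ in }I),\qquad s\le\nu_i\quad(i\notin I).\tag{2}$$
For a lattice point $(\nu,s)$ of $C_\tau$ put
$$\pi(\nu,s)=\big((\nu_i)_{i\in I},\,s\big),\qquad \alpha(\nu,s)=\sum_{m=0}^{s-1}\operatorname{rk}\{i:\nu_i\le m\}.$$
Indices outside $I$ do not contribute to $\alpha$, so $\alpha$ and $s$ are functions of $w=\pi(\nu,s)$. Define
$$G_\tau=\sum_{w\in\pi(A_\tau)}\mathbb L^{\alpha(w)}T^{s(w)},\qquad D_\tau=\prod_v\big(1-\mathbb L^{\alpha(v)}T^{s(v)}\big),$$
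where $v$ runs over the primitive edge vectors of $C_\tau$ with $s(v)>0$.

**Theorem 1.** *For every type, $D_\tau G_\tau\in\mathbb Z[\mathbb L,T]$. Moreover,*
$$P_{\rm ar}=\sum_F P(\Lambda_F),\tag{3}$$
$$P(\Lambda)=\sum_{\tau\text{ full}}\frac{(\mathbb L-1)^{\operatorname{rk}I}}{q_I}\,G_\tau .\tag{4}$$
*If $Z$ is normal, then*
$$P_{\rm ar}=\frac1{1-T}+\sum_{\text{all }\tau}\frac{(\mathbb L-1)^{\operatorname{rk}I}}{q_I}\,G_\tau .\tag{5}$$
*In (4) and (5), $k$ is assumed to contain the $q_I$-th roots of unity for the sets $I$ that occur.*

## 3. Proof

### Step 1: sort jets by support

The *support* of a jet $x$ is $\{i:x_i\neq0\}$. A *torus arc* is an arc that never takes the value $0$. Such an arc extends to a homomorphism $M\to K((t))^*$.

**Lemma 1.** *Let $x$ be the jet of an arc $h$, and let $I$ be its support.*

*(i) The jet $x$ comes from $\Lambda_F$ if and only if $F(I)\subseteq F$.*

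*(ii) If $I$ is full, then $h$ is a torus arc.*

*(iii) If $Z$ is normal, then $x$ is the jet of some torus arc.*

*Proof.* (i) A sum of two elements of $\Lambda$ lies in $F$ exactly when both do. So the indicator function $1_F$ is a monoid homomorphism, and $h\cdot1_F$ is an arc of $\Lambda_F$. If $F(I)\subseteq F$, its jet is $x$. The converse is clear.

(ii) Fix $i$. Since $e_I$ is interior, $pe_I-e_i\in\sigma^\vee$ for a large integer $p$. Hence $p'(pe_I-e_i)\in\Lambda$ for some $p'\ge1$. So $h(e_i)^{p'}$ divides $h(e_I)^{pp'}$, which is nonzero.

(iii) Put $F=F(I)$. By (ii) applied to $\Lambda_F$, the arc $h$ does not vanish on $\Lambda_F$. By normality, $\Lambda_F=M\cap F$, and this monoid generates the direct summand $M\cap\mathbb RF$ of $M$. So $h|_{\Lambda_F}$ extends to a homomorphism $g:M\to K((t))^*$. Choose $\eta\in N$ that is zero on $F$ and positive on each $e_i\notin F$. For large $p$, the map $u\mapsto t^{p\eta(u)}g(u)$ is a torus arc with jet $x$. ∎

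### Step 2: take logarithms

In characteristic zero, $K((t))^*=t^{\mathbb Z}\times K^*\times\exp(tK[[t]])$. The torus arcs are therefore exactly the maps
$$h(u)=t^{\nu(u)}\,c(u)\,\exp\Big(\sum_{m\ge1}\lambda_m(u)\,t^m\Big).\tag{6}$$
Here $\nu\in N$ has all $\nu_i>0$, while $c\in\operatorname{Hom}(M,K^*)$ and the $\lambda_m\in\operatorname{Hom}(M,K)$ are arbitrary. For a pair $(\nu,s)$, let $X_{\nu,s}$ be the set of $s$-jets of the arcs (6) with this $\nu$.

**Lemma 2.** *Let $I=\{i:\nu_i\le s\}$. The set $X_{\nu,s}$ depends only on the data $(s,I,(\nu_i)_{i\in I})$. For fixed $s$, different data give disjoint sets. If $k$ contains the $q_I$-th roots of unity, then*
$$\chi[X_{\nu,s}]=\frac{(\mathbb L-1)^{\operatorname{rk}I}}{q_I}\,\mathbb L^{\alpha(\nu,s)} .$$

*Proof.* Modulo $t^{s+1}$, the series $h(e_i)$ is zero for $i\notin I$ and has order $\nu_i$ for $i\in I$. Together with (6), this proves the first two assertions.

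For $i\in I$, knowing $h(e_i)\bmod t^{s+1}$ is equivalent to knowing $c(e_i)$ and the $\lambda_m(e_i)$ with $m\le s-\nu_i$. One passes between the two by the truncated logarithm and exponential, which are polynomial maps over $\mathbb Q$. Since $c,\lambda_1,\lambda_2,\dots$ are chosen independently, we obtain a definable bijection
$$X_{\nu,s}\cong U_I\times V_1\times\dots\times V_s ,$$
where $U_I$ is the image of $c\mapsto(c(e_i))_{i\in I}$ and $V_m$ is the image of $\lambda\mapsto(\lambda(e_i))_{i:\,\nu_i\le s-m}$.

The space $V_m$ is the image of an integer matrix of rank $\operatorname{rk}\{i:\nu_i\le s-m\}$. So $V_1\times\dots\times V_s\cong K^{\alpha(\nu,s)}$, by a linear map defined over $\mathbb Q$.

Let $l=\operatorname{rk}I$. Choose a basis $u_1,\dots,u_d$ of $M$ and integers $b_r\ge1$ such that $b_1u_1,\dots,b_lu_l$ is a basis of $M_I$. Then $b_1\cdots b_l=q_I$. The tuples $(c(e_i))_{i\in I}$ and $(c(u_r)^{b_r})_{r\le l}$ determine each other through fixed Laurent monomials. Hence $U_I\cong\prod_{r\le l}\{y^{b_r}:y\ne0\}$. Now apply (1). ∎

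### Step 3: recognize a Hilbert series

**Lemma 3.** *For every type, $D_\tau G_\tau\in\mathbb Z[\mathbb L,T]$, with $\mathbb L$ treated as an indeterminate.*

*Proof.* List $I$ in an order compatible with $\preceq$. Let $J_0$ be the set of $i\in I$ such that $e_i$ is not in the $\mathbb Q$-span of its predecessors. For a lattice point $(\nu,s)\in C_\tau$ and $m<s$, the set $\{i:\nu_i\le m\}$ is an initial segment of the list. Its rank is therefore $\#\{i\in J_0:\nu_i\le m\}$. Summing over $m$ gives
$$\alpha(\nu,s)=\sum_{i\in J_0}(s-\nu_i).\tag{7}$$
So $(\alpha,s)$ is an additive $\mathbb N^2$-valued degree on the monoid $S=\pi(C_\tau\cap(N\times\mathbb Z))$. Each degree occurs finitely often, since $0\le\nu_i\le s$ for $i\in I$.

The set $A_\tau$ consists of the lattice points of $C_\tau$ at which certain specified inequalities in (2) are strict. Adding a lattice point of $C_\tau$ keeps them strict. So the monomials $z^w$ with $w\in\pi(A_\tau)$ span an ideal $E$ of the monoid algebra $\mathbb Q[S]$. Its bigraded Hilbert series $H_E$ is $G_\tau$.

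Every lattice point of $C_\tau$ is an $\mathbb N$-combination of the primitive edge vectors $v$ plus a lattice point of the bounded set $\sum_v[0,1]v$. Thus $\mathbb Q[S]$ is a finite module over the algebra generated by the $z^{\pi(v)}$. Edges with $s(v)=0$ have $\pi(v)=0$ and can be omitted. By noetherianity, $E$ is a finitely generated bigraded module over a polynomial ring with one variable of degree $(a,b)$ for each factor $1-\mathbb L^aT^b$ of $D_\tau$.

The usual Hilbert–Serre induction finishes the proof. For a variable $y$ of degree $(a,b)$ and any such module $E$,
$$(1-\mathbb L^aT^b)H_E=H_{E/yE}-\mathbb L^aT^b\,H_{\ker(y:E\to E)} .$$
Both modules on the right are finitely generated over the remaining variables. When no variables remain, the Hilbert series is a polynomial with integer coefficients. ∎

### Proof of Theorem 1

The first assertion is Lemma 3. By Lemma 1(i), $P(\Lambda_F)$ counts the jets whose support $I$ has $F(I)=F$. This gives (3).

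By Lemma 2, the nonzero jets of torus arcs are partitioned into sets $X_{\nu,s}$, one for each type $\tau$ and each $w\in\pi(A_\tau)$. The type $\tau$ contributes $(\mathbb L-1)^{\operatorname{rk}I}G_\tau/q_I$.

By Lemma 1(ii), the full types account for exactly the jets of full support, which gives (4). If $Z$ is normal, then by Lemma 1(iii) the types account for all nonzero jets, which gives (5). ∎

**Remark.** Roots of unity entered only in the last sentence of the proof of Lemma 2. If $(\mathbb L-1)^{\operatorname{rk}I}/q_I$ is replaced by $[U_I]$, Theorem 1 holds in $K_0(\mathrm{Field}_k)[[T]]$ for every $k$ of characteristic zero.

## 4. The theorem in its original notation

### Definitions from [CG2]

The ideal of sums of combinations $\mathcal C_r$ has as exponents the $e_J$ with $|J|=r$. The logarithmic Jacobian ideal $\mathcal J_l$ has as exponents the $e_J$ with $|J|=\operatorname{rk}J=l$. The Newton polyhedron of either ideal is the convex hull of its exponents plus $\sigma^\vee$.

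Let $\Theta_r$ be the normal fan of the polyhedron of $\mathcal C_r$, and let $\Theta^j$ be the common refinement of $\Theta_1,\dots,\Theta_j$. For $\nu\in\sigma$, let $\operatorname{ord}_{\mathcal J_l}(\nu)$ be the minimum of $\nu$ on the polyhedron of $\mathcal J_l$. Let $\varphi_j(\nu)$ be the $j$-th smallest of $\nu_1,\dots,\nu_n$, and put $\varphi_{n+1}=\infty$. Since $\varphi_1+\dots+\varphi_r$ is the support function for $\mathcal C_r$, the function $\varphi_j$ is linear on the cones of $\Theta^j$.

A *cell* $(j,\theta)$ consists of $1\le j\le n$ and $\theta\in\Theta^j$ such that the set
$$A(j,\theta)=\{(\nu,s)\in N\times\mathbb Z:\ \nu\in\mathring\sigma\cap\mathring\theta,\ \ \varphi_j(\nu)\le s<\varphi_{j+1}(\nu)\}$$
is nonempty. The circle denotes relative interior. By Lemma 4 below, $I=\{i:\nu_i\le s\}$ is constant on $A(j,\theta)$. Put $l=\operatorname{rk}I$ and $q(j,\theta)=q_I$.

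Write $\nu_\rho$ for the primitive vector of a ray $\rho$. Let
$$D_{j,\theta}=\prod\big(1-\mathbb L^{\,ls-\operatorname{ord}_{\mathcal J_l}(\nu)}\,T^s\big),$$
where the product is over the distinct vectors $(\nu,s)$ with $s>0$ of the following kinds:

- **(E1)** $(\nu_\rho,\varphi_j(\nu_\rho))$, where $\rho$ is an edge of $\theta$;
- **(E2)** $(\nu_\rho,\varphi_{j+1}(\nu_\rho))$, where $j<n$ and $\rho\subseteq\theta$ is a ray of $\Theta^{j+1}$;
- **(E3)** $(0,1)$, if $j=n$.

Let $|\mathcal D_l|$ be the closure of the set of $\nu\in\sigma$ whose minimizing face on the polyhedron of $\mathcal J_l$ lies in the interior of $\sigma^\vee$. Call the cell *admissible* if $\theta\subseteq|\mathcal D_l|$.

The *join* of several products of binomials is the product in which each binomial has the largest exponent that it has in one of them. Let $D(\Lambda)$ be the join of the $D_{j,\theta}$, and $q(\Lambda)$ the least common multiple of the $q(j,\theta)$, over the admissible cells. Put $D(0)=1-T$ and $q(0)=1$. Let $D_\Lambda$ be the join of the $D(\Lambda_F)$, and $q_\Lambda$ the least common multiple of the $q(\Lambda_F)$, over all faces. The sets of exponent pairs $(a,b)$ occurring in $D(\Lambda)$ and $D_\Lambda$ are $B_{\rm ar}(\Lambda)$ and $B_{{\rm ar},\Lambda}$.

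**Theorem 2** ([CG2, Theorem 10.2, Corollary 10.4, Theorem 11.4]).

1. *If $k$ contains the $q(\Lambda)$-th roots of unity, then $q(\Lambda)D(\Lambda)P(\Lambda)\in\mathbb Z[\mathbb L,T]$.*
2. *We have $P_{\rm ar}=\sum_FP(\Lambda_F)$. If $k$ contains the $q_\Lambda$-th roots of unity, then $q_\Lambda D_\Lambda P_{\rm ar}\in\mathbb Z[\mathbb L,T]$.*
3. *If $Z$ is normal and $k$ contains the $q(j,\theta)$-th roots of unity for all cells, then*
$$P_{\rm ar}=\frac1{1-T}+\sum_{(j,\theta)}\frac{R_{j,\theta}}{q(j,\theta)\,D_{j,\theta}},\qquad R_{j,\theta}\in\mathbb Z[\mathbb L,T].$$

This follows at once from Theorem 1 and the next lemma, with $R_{j,\theta}=(\mathbb L-1)^lD_{j,\theta}G_\tau$.

**Lemma 4.** *Types and cells correspond bijectively through $A_\tau=A(j,\theta)$. Under this correspondence, $D_\tau$ is a subproduct of $D_{j,\theta}$, and $\tau$ is full if and only if $(j,\theta)$ is admissible.*

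*Proof.* **Cells.** Given $\tau=(I,\preceq)$, put $j=|I|$. For a listing $i_1,\dots,i_j$ of $I$, consider the conditions
$$0\le\nu_{i_1}\le\dots\le\nu_{i_j},\qquad \nu_{i_j}\le\nu_i\quad(i\notin I).$$
They say that $\nu\in\sigma$ attains its minimum on the polyhedron of $\mathcal C_r$ at $e_{i_1}+\dots+e_{i_r}$, for every $r\le j$. So they define a cone of $\Theta^j$. Let $\theta\in\Theta^j$ be the intersection of these cones over all listings compatible with $\preceq$.

The ties of $\preceq$ give equalities on $\theta$. A pair of type $\tau$ satisfies all the other inequalities strictly, so making them strict defines $\mathring\theta$. Therefore $A_\tau=A(j,\theta)$, and
$$C_\tau=\{(\nu,s):\nu\in\theta,\ \varphi_j(\nu)\le s\le\varphi_{j+1}(\nu)\}.$$
The $A(j,\theta)$ are disjoint sets of pairs and the $A_\tau$ cover all pairs, so every cell arises in this way.

**Exponents.** Let $(\nu,s)$ be a lattice point of $C_\tau$, and let $|J|=\operatorname{rk}J=l$. Then
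$$\sum_{i\in J}(s-\nu_i)\ \le\ \sum_{m=0}^{s-1}\#\{i\in J:\nu_i\le m\}\ \le\ \alpha(\nu,s).\tag{8}$$
By (7), equality holds for $J=J_0$. Hence $\alpha(\nu,s)=ls-\operatorname{ord}_{\mathcal J_l}(\nu)$.

**Edges.** Let $(\nu,s)$ be a primitive edge vector of $C_\tau$. If $\nu=0$, it is of kind (E3). Otherwise the points $(\nu,s\pm\varepsilon)$ cannot both lie in $C_\tau$, so $s=\varphi_r(\nu)$ with $r=j$ or $r=j+1\le n$.

Take a cone $\theta'\subseteq\theta$ of $\Theta^r$ containing $\nu$. The function $\varphi_r$ is linear on $\theta'$ and its graph lies in $C_\tau$, so $\nu$ spans an edge of $\theta'$. The vector $\nu$ is primitive because $\varphi_r$ is integral on lattice points. So $(\nu,s)$ is of kind (E1) or (E2). Thus $D_\tau$ is a subproduct of $D_{j,\theta}$.

**Admissibility.** Let $(\nu,s)\in A_\tau$. Since $\nu\in\mathring\sigma$, its minimizing face on the polyhedron of $\mathcal J_l$ is the convex hull of the $e_J$ that give equality in (8). Equality forces $J\subseteq I$. Then $J$ and $I$ span the same space, so $F(J)=F(I)$. The minimizing face therefore lies in the relative interior of $F(I)$.

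If $I$ is full, this gives $\theta\subseteq|\mathcal D_l|$, because positive multiples of such $\nu$ are dense in $\theta$. If $I$ is not full, then $\nu\notin|\mathcal D_l|$, because the minimizing face of every nearby vector is contained in that of $\nu$. ∎

### Differences from the printed statement

All references are to the arXiv version of [CG2]. Theorem 2 makes three points precise.

**(a) Repetitions.** In [CG2] the denominators are written as products over sets of pairs $(a,b)$. The proof of Proposition 9.6 there produces one factor per edge, and we count factors in that way. Section 5 shows that the statement is false without repetitions.

**(b) The rays in (E2).** Definition 9.4 of [CG2] has $\Theta_{j+1}$ where the edges of the cone require $\Theta^{j+1}$. Both readings give the same sets $B_{\rm ar}(\Lambda)$ and $B_{{\rm ar},\Lambda}$, for the following reason.

Let $(\nu,s)$ be of kind (E2) for an admissible cell. Put $I'=\{i:\nu_i\le s\}\supsetneq I$ and $j'=|I'|$. Take a lattice vector $\nu'\in\mathring\sigma$ whose direction is close to that of $\nu$. The pair $(\nu',\varphi_{j'}(\nu'))$ has the full set $I'$, so its cell $(j',\theta')$ is admissible. Also $\nu\in\theta'$, since $\nu'_i\le\nu'_{i'}$ implies $\nu_i\le\nu_{i'}$. A ray of $\Theta^{j+1}$ is a ray of $\Theta^{j'}$, so $(\nu,s)$ is of kind (E1) for $(j',\theta')$. In both cells it gives the exponent pair $(\alpha(\nu,s),s)$.

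**(c) The normal case.** In part 3 we include the term $1/(1-T)$ of the zero jet. We discard vectors with $s=0$, whose factor would be zero. We also state the hypothesis on roots of unity, which [CG2] uses through its Proposition 5.2.

## 5. Repeated factors

**Example.** Let $e_1=(2,0)$, $e_2=(0,2)$ and $e_3=(3,3)$, so that $Z$ is the surface $x_3^2=x_1^3x_2^3$. An element of $N$ is given by integers $\nu_1,\nu_2$ with even sum $2m$, and then $\nu_3=3m$.

The full sets that occur are $\{1,2\}$, with $q_I=2$, and $\{1,2,3\}$, with $q_I=1$. For both, $\pi$ is injective and $\alpha=2s-2m$. So in (4) a pair has weight $\frac12$ when $\max(\nu_1,\nu_2)\le s<3m$ and weight $1$ when $s\ge3m$. Put $\xi=\mathbb L^4T^3$. Summing first over $s$ gives
$$P(\Lambda)=\frac{(\mathbb L-1)^2}{2(1-\mathbb L^2T)}\Big(\sum_{\nu\in\mathring\sigma\cap N}\mathbb L^{|\nu_1-\nu_2|}T^{\max(\nu_1,\nu_2)}+\sum_{m\ge1}(2m-1)\xi^m\Big),$$
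that is,
$$P(\Lambda)=\frac{(\mathbb L-1)^2}{2(1-\mathbb L^2T)}\left(\frac{T(1+\mathbb L^2T^2)}{(1-T)(1-\mathbb L^2T^2)}+\frac{\xi(1+\xi)}{(1-\xi)^2}\right).$$
The proper faces add
$$\frac1{1-T}+\frac{2(\mathbb L-1)T}{(1-T)(1-\mathbb LT)} .$$
The class $\mathbb L$ is transcendental over $\mathbb Q$, as its Hodge polynomial shows. So $P_{\rm ar}$ has a double pole along $\mathbb L^4T^3=1$.

The rays of the fans are generated by $(\nu_1,\nu_2,\nu_3)=(2,0,3)$, $(1,1,3)$ and $(0,2,3)$. Together with (E3) and the proper faces, they give
$$B_{{\rm ar},\Lambda}=\{(0,1),(1,1),(2,1),(2,2),(4,3)\}.$$
The product of the five corresponding binomials vanishes only to first order along $\mathbb L^4T^3=1$. It is therefore not a denominator of $P_{\rm ar}$.

In general, the repetitions are bounded by the dimension.

**Proposition 5.** *If $k$ contains the $q_\Lambda$-th roots of unity, then*
$$q_\Lambda\,P_{\rm ar}\prod_{(a,b)\in B_{{\rm ar},\Lambda}}(1-\mathbb L^aT^b)^d\ \in\ \mathbb Z[\mathbb L,T].$$

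*Proof.* Return to the proof of Lemma 3, and let $l=\operatorname{rk}I$, so $1\le l\le d$. The image of the linear map $\pi$ has dimension $l+1$, with coordinates $(\nu_i)_{i\in J_0}$ and $s$. By (7), $\alpha$ and $s$ are independent linear forms on it. So the vectors $\pi(v)$ of one fixed degree $(a,b)$ span a space of dimension at most $l$.

Their monomials therefore generate a standard graded $\mathbb Q$-algebra of Krull dimension at most $l$. By graded Noether normalization, this algebra is finite over a subalgebra generated by at most $l$ linear combinations of these monomials. The combinations again have degree $(a,b)$. Using them as the variables in Lemma 3, we need each binomial at most $l$ times. Now apply (3), (4) and Lemma 4. ∎

The example shows that the exponent $d$ cannot be lowered when $d=2$.
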